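\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\I}{{\rm i}}
\newcommand{\E}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BHTa}{\textsc{bht}{\rm (i)}}
\newcommand{\BHTb}{\textsc{bht}{\rm (ii)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remarks}{\medskip\noindent{\bf Remarks.}\begin{itemize}}{\end{itemize}}
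\title{Quasi-periodic stability of normally resonant tori:\\ a proof by power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Broer, Ciocci, Han{\ss}mann and Vanderbauwhede on quasi-periodic stability in reversible systems with multiple or vanishing Floquet exponents. The conjugacy is written as a power series whose $j$th coefficient is a trigonometric polynomial of degree at most~$j$. One linear estimate bounds this coefficient in terms of those of index at most~$j/2$. Both convergence and smoothness in the parameters follow from that estimate.
\end{abstract}

\textbf{MSC-class:} 37J40

\section{Introduction}

The \textsc{kam} theory of lower dimensional tori begins with Mel'nikov~\cite{Mel} and Moser~\cite{Mos}. In its parametrised form~\cite{BH,BHT} the conclusion is quasi-periodic stability: a single smooth mapping carries all Diophantine tori of an integrable family, with their normal linear behaviour, to tori of the perturbed family. Multiple Floquet exponents were included in~\cite{BHN,Cio}. Broer, Ciocci, Han{\ss}mann and Vanderbauwhede~\cite{BCHV} then allowed the Floquet matrix to be singular. Their theorem is the main tool in Sevryuk's construction~\cite{Sev} of Whitney smooth families of tori in the reversible context~2.

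The proof in~\cite{BCHV} is a Newton iteration. That paper discusses the homological equation and refers to~\cite{BB,BHN,BHT} for the convergence and the regularity of the limit. Our aim is a complete and elementary proof, which uses no earlier \textsc{kam} result.

\subsection{Setting and results}

The phase space is $M=\T^n\times\R^m\times\R^{2p}$, where $\T=\R/2\pi\Z$, with co-ordinates $(x,y,z)$. We abbreviate $w=(y,z)$. Integer vectors carry the sum norm and points carry the maximum norm. Let $\Sigma$ be the group generated by
\[
 G(x,y,z)=(-x,y,Rz),\qquad
 F_l(x,y,z)=(x_1-\tfrac{2\pi}{l},x_2,\ldots,x_n,y,Sz).
\]
Here $R$ is a linear involution with $\dim\Fix R=p$, while $S$ turns one co-ordinate plane through $2\pi/l$ and fixes the other co-ordinates. The purely reversible case is $l=1$. For $l\ge2$ the group is dihedral: $RSR=S^{-1}$, and $R$ acts on that plane as a reflection.\footnote{For $l\ge3$ the second property follows from the first. For $l=2$ it is tacit in~\cite{BCHV}, where \BHTa\ is identified with invertibility of the operator~(3.5). Numbers quoted from~\cite{BCHV} refer to the preprint dated 23 September 2008.}

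We write $\cX^\pm$ for the real analytic families of vector fields $X_\lambda$, with parameter $\lambda\in\R^s$, that satisfy $G_*X=\pm X$ and $(F_l)_*X=X$. Put
\begin{align*}
 \cB^\pm&=\{\beta\in\R^{2p}\mid R\beta=\pm\beta,\ S\beta=\beta\},\\
 \gl_\pm&=\{A\in\gl(2p;\R)\mid AR=\pm RA,\ AS=SA\}.
\end{align*}
In the splitting
\begin{equation}\label{split}
 \R^{2p}=\cB^+\oplus\cB^-\oplus\im(S-\id)
\end{equation}
the first two summands have equal dimension. A matrix in $\gl_-$ maps each of them into the other and preserves the third.

The unperturbed family $X=f\partial_x+g\partial_y+h\partial_z\in\cX^-$ is \emph{integrable}, that is, independent of~$x$. Reversibility gives $g(y,0,\lambda)=0$. Of the standing assumption $h(y,0,\lambda)=0$ in \cite[(3.2)]{BCHV} we retain only
\begin{equation}\label{standing}
 h(0,0,\lambda)=0,\qquad D_yh(0,0,\lambda)=0 .
\end{equation}
The torus $\{w=0\}$ is then invariant, with \emph{normal linear part}
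\[
 N_\lambda=\omega(\lambda)\partial_x+\Omega(\lambda)z\,\partial_z,\qquad
 \omega(\lambda)=f(0,0,\lambda),\quad \Omega(\lambda)=D_zh(0,0,\lambda)\in\gl_- .
\]

\begin{definition}[\cite{BCHV,BHT}]
Let $\Omega_0=\Omega(\lambda_0)$. The family $X$ is \emph{non-degenerate} at $\lambda_0$ if
\begin{description}
\item[\normalfont\BHTa] $\ker\Omega_0\cap\cB^+=\{0\}$, or equivalently $\Omega_0\cB^+=\cB^-$;
\item[\normalfont\BHTb] the mapping $(\Lambda,A)\mapsto\big(D\omega(\lambda_0)\Lambda,\ D\Omega(\lambda_0)\Lambda+\Omega_0A-A\Omega_0\big)$ takes $\R^s\times\gl_+$ onto $\R^n\times\gl_-$.
\end{description}
\end{definition}

The second condition is transversality to the conjugacy class of~$\Omega_0$ at fixed frequency. If it is imposed without asking the matrices to commute with~$S$, averaging over the powers of $S$ yields the version above.

\begin{definition}
Fix $\tau>n-1$ and let $\alpha(\lambda)\in\R^{2p}$ list the imaginary parts of the eigenvalues of~$\Omega(\lambda)$. For $\Gamma\subset\R^s$ and $\gamma>0$, the \emph{Diophantine set} $\Gamma_\gamma$ consists of the $\lambda\in\Gamma$ with
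\[
 |\langle k,\omega(\lambda)\rangle+\langle\ell,\alpha(\lambda)\rangle|\ge\gamma|k|^{-\tau}
 \qquad(0\ne k\in\Z^n,\ \ell\in\Z^{2p},\ |\ell|\le2).
\]
\end{definition}

As usual, the compact-open topology refers to holomorphic extensions. We fix any $a>0$ such that $X$ is holomorphic near
\[
 \cD=\{\,|\operatorname{Im}x|\le5a,\ |w|\le5a,\ |\lambda-\lambda_0|\le5a\,\}
\]
and measure a perturbation $Z$, holomorphic near $\cD$, by $\eps=\sup_\cD|Z-X|$.

\begin{theorem}[Broer, Ciocci, Han{\ss}mann and Vanderbauwhede]\label{main}
Let $X\in\cX^-$ be an integrable family satisfying~\eqref{standing} and non-degenerate at~$\lambda_0$. There is a neighbourhood $\Gamma$ of $\lambda_0$, and for every $\gamma>0$ an $\eps_0>0$, such that each $Z\in\cX^-$ with $\eps<\eps_0$ admits a mapping
\begin{gather*}
 \Phi(x,w,\lambda)=\big(\phi_\lambda(x,w),\lambda+\Lambda(\lambda)\big),\\
 \phi_\lambda(x,y,z)=\big(x+U(x,\lambda),\ y+V(x,y,\lambda),\ z+W(x,y,z,\lambda)\big),
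\end{gather*}
defined on $\T^n\times\{|w|<a\}\times\Gamma$, with these properties.
\begin{itemize}
\item[\rm(i)] $\Phi$ is $\Sigma$-equivariant, real analytic in $x$ and affine in $(y,z)$.
\item[\rm(ii)] $\Phi$ is a $C^\infty$-diffeomorphism onto its image, and $\|\Phi-\id\|_{C^q}\le C_q\eps$ for every~$q$, with $C_q$ independent of~$Z$.
\item[\rm(iii)] For $\lambda\in\Gamma_\gamma$,
\begin{equation}\label{conj}
 \phi_\lambda^*Z_{\lambda+\Lambda(\lambda)}
 =X_\lambda+O(|w|)\partial_x+O(|z|+|w|^2)\partial_y+O(|w|^2)\partial_z .
\end{equation}
Thus $\Phi$ conjugates $X$ to $Z$ on $\T^n\times\{0\}\times\Gamma_\gamma$ and preserves the normal linear parts $N_\lambda$ of these tori.
\end{itemize}
If $m=0$ or $\ker\Omega_0\cap\cB^-=\{0\}$, then in addition:
\begin{itemize}
\item[\rm(iv)] when $V$ is allowed to depend on $z$, {\rm(i)--(iii)} can be achieved with $O(|w|^2)\partial_y$ in~\eqref{conj}.
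\end{itemize}
\end{theorem}

\begin{remarks}
\item[(i)] Items (i)--(iii) are Theorem~3 of~\cite{BCHV}, where $\lambda$ is written as $(\omega,\mu)$. There too $V$ is independent of~$z$, and terms $z\partial_y$ do not belong to the normal linear part. Here $\gamma$ is unrestricted and $\Gamma$ does not depend on it.
\item[(ii)] Formula (3.11) of~\cite{BCHV} goes further than that theorem and removes the terms $z\partial_y$ as well. Item (iv) shows that the perturbation leaves no such terms, under an extra hypothesis. Without that hypothesis (3.11) is false, see Section~\ref{example}.
\item[(iii)] The three corollaries in~\cite{BCHV} are the cases where $\Omega_0$ is invertible, is invertible on $\Fix S$, or has its kernel in $\Fix(-R)$. Item (iv) applies to the first two.
\end{remarks}

\subsection{Small divisors and power series}

Several alternatives to the scheme of~\cite{BHN,BHT} are known. Wagener~\cite{Wag} proves a parametrised version of Moser's modifying terms theorem by a \textsc{kam} iteration. Massetti~\cite{Mas} derives Moser's theorem, for a diagonalisable Floquet matrix, from an inverse function theorem that is itself proved by Newton's method. R\"ussmann~\cite{Rus} and P\"oschel~\cite{Po11} use a slowly converging iteration. Alazard and Shao~\cite{AS} replace the iteration by paradifferential calculus and a fixed point theorem, and obtain Lagrangian tori of Sobolev class with a given frequency. The direct convergence proofs for Lindstedt series, by Eliasson~\cite{Eli} and Chierchia and Falcolini~\cite{CF} among others, expand the coefficients in trees and deal with cancellations between them.

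We also estimate a Lindstedt series, but never expand its coefficients. The ingredients have the following origins.
\begin{itemize}
\item Assigning high Fourier modes to high orders of the expansion is Poincar\'e's device. Giorgilli and Locatelli~\cite{GL} use it for Kolmogorov's theorem.
\item Doubling the order of a formal solution is Bruno's approach to Siegel's problem~\cite{Bru}; see Bernard's account~\cite{Ber}. Bustamante and de la Llave~\cite{BL} apply Newton steps to Lindstedt series with trigonometric polynomial coefficients and obtain Gevrey bounds. These are the closest precedents for our argument.
\item The linearisation~\eqref{linear} and its triangular structure come from Moser~\cite{Mos} and Zehnder~\cite{Zeh}.
\item Smooth interpolation from shrinking neighbourhoods of a Cantor set goes back to Chierchia and Gallavotti~\cite{CG} and P\"oschel~\cite{Po82}.
\end{itemize}
Our contribution is to combine these so that the theorem rests on one a priori estimate, Lemma~\ref{half}. The linear equation in its proof is that of a Newton step. Modulo $t^{j+1}$, where $t$ is the expansion variable, this equation is exact and contains only modes $|k|\le j$.

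\subsection{Contents and conclusions}

Section~\ref{example} explains the hypothesis of item~(iv) by an example. Section~\ref{problem} translates the assumptions into linear algebra, and Section~\ref{proof} proves Theorem~\ref{main}. A routine estimate is deferred to the Appendix.

Compared with the iterative proof, there are no quadratic remainders or Fourier tails to estimate, no infinite composition of transformations, and no changes of parameter to invert. Whitney's extension theorem and the normal forms of reversible matrices are not needed either. We treat the analytic reversible theorem, with or without equivariance. The variants that \cite{BCHV} mentions for other structures and for finite differentiability are not considered.

\section{An example}\label{example}

Let $m\ge1$, let $X=N$ be non-degenerate at a point $\lambda_0\in\Gamma_\gamma$, and suppose that $0\ne\beta\in\ker\Omega_0\cap\cB^-$. The simplest instance is
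\[
 X=\omega\partial_x+z_2\partial_{z_1}+\mu z_1\partial_{z_2},\qquad
 R=\operatorname{diag}(-1,1),
\]
at $(\omega,\mu)=(1,0)$, with $n=m=p=l=1$. By \BHTa\ we can write $\beta=\Omega_0\beta'$. Take a linear form $b$ with $b(\beta)=1$ that vanishes on the first and third summands of~\eqref{split}. Then $Z=X+\delta\,b(z)\partial_{y_1}$ lies in $\cX^-$ for every $\delta>0$.

Suppose that, as in \cite[(3.11)]{BCHV}, a mapping $\phi(x,w)=(x+U(x),w_0(x)+P(x)w)$ close to the identity satisfies
\[
 \phi^*Z_{\lambda'}=N_{\lambda_0}+O(|w|)\partial_x+O(|y|+|z|^2)\partial_y+O(|y|+|z|^2)\partial_z
\]
for some $\lambda'$. On the left, the $x$-component is independent of $w$ and the other components are affine in~$w$. Hence $\phi^*Z_{\lambda'}=N_{\lambda_0}$ on the whole of $\{y=0\}$, and $t\mapsto(t\omega(\lambda_0),0,\beta'+t\beta)$ is an orbit. Its image under $\phi$ is an orbit of $Z_{\lambda'}$ with $y=O(t)$. As $P$ is close to the identity, $b(z)\ge t/2$ along this orbit for large~$t$. This contradicts $\dot y_1=\delta\,b(z)$.

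The obstruction lies in equation (4.12) of~\cite{BCHV}. Solving it requires $\Omega_0$ to be injective on~$\cB^-$, whereas \BHTa\ gives injectivity on~$\cB^+$. Items (i)--(iii) do not need that equation.

\section{The perturbation problem}\label{problem}

We use $\phi^*Y=(D\phi)^{-1}\,Y\circ\phi$ and $[\xi,Y]=DY\,\xi-D\xi\,Y$. A bar denotes the mean over~$\T^n$. Vector spaces are complexified where necessary. Constants $C$ depend only on $X$, $\Sigma$, $a$, $\tau$ and~$\gamma$.

Let $\g$ be the space of vector fields
\begin{equation}\label{g}
 \xi=U\partial_x+(V_0+V_1y+V_2z)\partial_y+(W_0+W_1y+W_2z)\partial_z
\end{equation}
with coefficients depending on $x$ only. \emph{For items {\rm(i)--(iii)} we require $V_2=0$, and for item {\rm(iv)} we leave $V_2$ free.} The two proofs differ only in Lemma~\ref{onto}. In both cases $\xi,\xi'\in\g$ implies $D\xi\,\xi'\in\g$. We write $\g_0$ for the $x$-independent elements of~$\g$, and put $\g^\pm=\g\cap\cX^\pm$ and $\g_0^\pm=\g_0\cap\cX^\pm$.

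Let $J$ be the projection onto $\g$ that discards all other terms of the Taylor series in~$w$. It commutes with~$\Sigma$. The mapping $\phi=\id+\psi$, with $\psi\in\g$, is equivariant exactly when $\psi\in\g^+$. Equation~\eqref{conj}, or its sharper form in~(iv), reads
\begin{equation}\label{goal}
 J\big(\phi^*Z_{\lambda+\Lambda}-X_\lambda\big)=0 .
\end{equation}
For $Z=X$, its linearisation at $(\psi,\Lambda)=0$ is the operator
\[
 \cM_\lambda(\xi,\Lambda)=J\big([\xi,X_\lambda]+\partial_\lambda X_\lambda\,\Lambda\big).
\]
It acts on each Fourier mode separately, with $\Lambda$ belonging to the mode $k=0$.

We give $y$ and $z$ the \emph{weights} $2$ and~$3$, and $\partial_y$ and $\partial_z$ the weights $-2$ and~$-3$. Functions of~$x$, the fields $\partial_x$ and the vector $\Lambda$ have weight~$0$. Weights add under brackets and are preserved by~$\Sigma$. The terms of~\eqref{g} have weights between $-3$ and~$1$. Every term discarded by $J$ has positive weight. So has every term of $X_\lambda-N_\lambda$, by~\eqref{standing} and $g(y,0,\lambda)=0$. Consequently
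\begin{equation}\label{triangular}
 \cM_\lambda(\xi,\Lambda)=L\xi+\partial_\lambda N_\lambda\,\Lambda+\text{terms of higher weight},
 \qquad L\xi:=[\xi,N_\lambda],
\end{equation}
and $L$ preserves weights. For $\xi\in\g_0$ we have
\begin{equation}\label{L0}
 L\xi=-V_2\Omega z\,\partial_y+\big(\Omega W_0+\Omega W_1y+(\Omega W_2-W_2\Omega)z\big)\partial_z .
\end{equation}

\subsection{Non-degeneracy conditions}

\begin{lemma}\label{onto}
The operator $\cM_{\lambda_0}$ maps $\g_0^+\times\R^s$ onto $\g_0^-$.
\end{lemma}

\begin{proof}
By symmetry the image lies in $\g_0^-$. By~\eqref{triangular} and descending induction on the weight, it suffices to show that $(\xi,\Lambda)\mapsto L\xi+\partial_\lambda N_\lambda\Lambda$ is onto at~$\lambda_0$.

An element~\eqref{g} of $\g_0$ belongs to $\g_0^\pm$ precisely when
\begin{itemize}
\item $U=0$ for the sign $+$, and $V_0=0$, $V_1=0$ for the sign $-$;
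\item $W_0$ and the columns of $W_1$ lie in $\cB^\pm$, and $W_2\in\gl_\pm$;
\item $V_2$ vanishes on the two summands of~\eqref{split} other than $\cB^\pm$.
\end{itemize}
Now use~\eqref{L0}. All components $W_0$ and $W_1$ in $\g_0^-$ are attained by \BHTa, and all pairs $(U,W_2)$ by \BHTb. The component $V_2$ occurs only in case (iv) with $m\ge1$. Then $\Omega_0:\cB^-\to\cB^+$ is injective, so every linear mapping $\cB^-\to\R^m$ factors through it.
\end{proof}

Choose a subspace $\cC\subset\g_0^+\times\R^s$ that $\cM_{\lambda_0}$ maps bijectively onto~$\g_0^-$. By continuity there is an open complex polydisc $B$ about $\lambda_0$, of radius at most~$a$, such that
\begin{equation}\label{meaninv}
 \cM_\lambda:\cC\longrightarrow\g_0^-\quad\text{has a uniformly bounded inverse for }\lambda\in B .
\end{equation}
Let $\Gamma$ consist of the real points of the concentric polydisc of half the radius.

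\subsection{Diophantine conditions}

For $\xi\in\g_0$ we have $L(\E^{\I\langle k,x\rangle}\xi)=\E^{\I\langle k,x\rangle}L_k\xi$, where $L_k=L|_{\g_0}-\I\langle k,\omega\rangle$. By~\eqref{L0}, the eigenvalues of $L|_{\g_0}$ have the form $0$, $\pm\kappa$ or $\kappa-\kappa'$, with $\kappa,\kappa'$ eigenvalues of~$\Omega$. Taking imaginary parts, we find $|\det L_k|\ge(\gamma|k|^{-\tau})^d$ on $\Gamma_\gamma$ for $k\neq0$, where $d=\dim\g_0$.

Put $\sigma=d(\tau+1)$ and define the decreasing sequence of open sets
\[
 B_j=\big\{\lambda\in B \bigm| |\det L_k(\lambda)|>\tfrac12(\gamma|k|^{-\tau})^d
 \text{ for }0<|k|\le j\big\}.
\]
The entries of $L_k$ and their first $\lambda$-derivatives are bounded by $C|k|$ on~$B$. Cramer's rule therefore gives
\begin{equation}\label{divisor}
 |L_k^{-1}|\le C|k|^\sigma\qquad(\lambda\in B_j,\ 0<|k|\le j).
\end{equation}
Also, $\det L_k$ has Lipschitz constant at most $C|k|^d$. Hence there is a $\delta>0$, independent of~$j$, such that
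\begin{equation}\label{nbhd}
 B_j\ \text{contains the complex $\delta j^{-\sigma}$-neighbourhood of }\Gamma_\gamma .
\end{equation}

\section{Proof of the theorem}\label{proof}

\subsection{The formal solution}

Expand $Z-X=\sum_kZ^{(k)}(w,\lambda)\E^{\I\langle k,x\rangle}$ and join $X=Z^0$ to $Z=Z^1$ by
\[
 Z^t=X+\sum_{k\in\Z^n}t^{|k|+1}Z^{(k)}(w,\lambda)\,\E^{\I\langle k,x\rangle}.
\]
Since $|Z^{(k)}|\le\eps\,\E^{-5a|k|}$, this converges for $|t|<\E^{3a}$ and $|\operatorname{Im}x|<2a$. The coefficient of each power of $t$ lies in $\cX^-$, because $\Sigma$ and complex conjugation preserve~$|k|$.

Let $\cR$ be the algebra of formal series
\[
 u=\sum_{i\ge0}\ \sum_{|k|\le i}\ \sum_\nu u_{ik\nu}\,t^i\,\E^{\I\langle k,x\rangle}w^\nu .
\]
It is closed under differentiation in $x$ and $w$, and it contains the components of $Z^t$ and of all its $\lambda$-derivatives. Consider a series $\Psi=(\psi,\Lambda)=\sum_{i\ge1}t^i\Psi_i$, where $\Psi_i\in\g\times\C^s$ is a trigonometric polynomial of degree at most~$i$. By Taylor's formula and the Neumann series,
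\[
 \cF(\Psi)=J\big((\id+\psi)^*Z^t_{\lambda+\Lambda}-X_\lambda\big)
\]
is a well defined series with components in~$\cR$. It vanishes at $t=0$.

\begin{lemma}\label{formal}
There are trigonometric polynomials $\Psi_j\in\g^+\times\C^s$ of degree at most~$j$, with $\overline{\Psi}_j\in\cC$, holomorphic in $\lambda\in B_j$ and real for real~$\lambda$, such that
\[
 \cF(t\Psi_1+\cdots+t^j\Psi_j)=O(t^{j+1})\qquad(j\ge1,\ \lambda\in B_j).
\]
\end{lemma}

\begin{proof}
Given $\Psi_1,\ldots,\Psi_{j-1}$, we must solve $\cM_\lambda\Psi_j=-e_j$, where $e_j$ is the coefficient of $t^j$ in $\cF(\sum_{i<j}t^i\Psi_i)$. This coefficient has degree at most~$j$. It lies in $\g^-$, since equivariant mappings preserve the symmetries of~$Z^t$.

By~\eqref{meaninv}, the mean of the equation has a unique solution in~$\cC$. On a mode $0<|k|\le j$, the operator $\cM_\lambda$ is $L_k$ plus a part that raises the weight, so it is invertible. This determines $\Psi_j$ uniquely and holomorphically in $\lambda\in B_j$. The image of $\Psi_j$ under an element of $\Sigma$ solves the same problem, and for real $\lambda$ so does its complex conjugate. By uniqueness both equal~$\Psi_j$.
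\end{proof}

\subsection{The linear estimate}

Let $|\Psi_i|$ be the sum of the absolute values of all Taylor--Fourier coefficients of~$\Psi_i$, and put $r=5\sigma+5$.

\begin{lemma}\label{half}
There are constants $\theta_*,C_*>0$, independent of $Z$, such that for all $j\ge1$, $\lambda\in B_j$ and $1\le\rho\le\E^{3a}$,
\[
 \theta:=\eps+\sum_{1\le i\le j/2}(1+i)^{r+2}\rho^i|\Psi_i|\le\theta_*
 \qquad\text{implies}\qquad \rho^j|\Psi_j|\le C_*\theta .
\]
\end{lemma}

\begin{proof}
We compute in $\cR$ modulo $t^{j+1}$, with the submultiplicative norms
\[
 \|u\|_q=\sum_{i\le j}\sum_{k,\nu}|u_{ik\nu}|\,\rho^i(1+|k|)^qa^{|\nu|},\qquad q\ge0 .
\]
For vectors and matrices we sum over the entries. If $\xi$ has coefficients in~$\g$, its norms are finite, and
\begin{equation}\label{bracket}
 \|D\xi\|_q\le C\|\xi\|_{q+1},\qquad
 \|J[\xi,Y]\|_q\le C\|\xi\|_{q+1}\|Y\|_{q+1}
\end{equation}
for any $Y$. The second bound holds because only terms of $Y$ of degree at most $2$ in $w$ contribute. No constant in this proof depends on $j$, $\lambda$ or~$\rho$.

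Split the formal solution into two halves,
\[
 (\psi,\Lambda)=\sum_{i\le j/2}t^i\Psi_i,\qquad
 (\psi',\Lambda')=\sum_{j/2<i\le j}t^i\Psi_i ,
\]
and put
\[
 \phi=\id+\psi,\qquad Y=\phi^*Z^t_{\lambda+\Lambda},\qquad
 H=\phi^*(\partial_\lambda Z^t)_{\lambda+\Lambda},\qquad e=J(Y-X_\lambda).
\]
As $\Psi_i$ has degree at most $i$, we have $\|(\psi,\Lambda)\|_{r+2}\le C\theta$. For small $\theta_*$, substitution into the Taylor--Fourier series of $Z^t$ gives
\begin{equation}\label{subst}
 \|Y-X_\lambda\|_{r+1}+\|H-\partial_\lambda X_\lambda\|_{r+1}\le C\theta,
 \qquad \|X_\lambda\|_{r+1}\le C;
\end{equation}
the details are in the Appendix.

\emph{The upper half solves a linear equation.} Let $\xi=(D\phi)^{-1}\psi'$. By the Neumann series it has coefficients in~$\g$, and its order in $t$ exceeds~$j/2$. A product of two series of order greater than $j/2$ vanishes modulo~$t^{j+1}$. Therefore
\begin{align*}
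 (\phi+\psi')^*Z^t_{\lambda+\Lambda+\Lambda'}
 &=Y+(D\phi)^{-1}\big((DZ^t_{\lambda+\Lambda}\circ\phi)\,\psi'-D\psi'\,Y\big)+H\Lambda'\\
 &=Y+[\xi,Y]+H\Lambda' .
\end{align*}
For the second equality, differentiate $Z^t_{\lambda+\Lambda}\circ\phi=D\phi\,Y$ along $\xi$ and $\psi'=D\phi\,\xi$ along~$Y$, and subtract; the terms $D^2\phi(\xi,Y)$ cancel. Lemma~\ref{formal} now says that
\begin{equation}\label{linear}
 e+J[\xi,Y]+JH\Lambda'=0 .
\end{equation}
In particular $e$ also has order greater than~$j/2$.

Write $Y=N_\lambda+e+Q$. Then $Q=(Y-JY)+(JX_\lambda-N_\lambda)$ has only terms of positive weight, and $\|Q\|_{r+1}\le C$. So the operator $T=J[\,\cdot\,,Q]$ raises the weight, and $\|T\zeta\|_q\le C\|\zeta\|_{q+1}$ for $q\le r$. Put $\tilde\xi=\xi-\bar\xi$ and $c=(\bar\xi,\Lambda')$. Since $[\tilde\xi,e]=0$ modulo $t^{j+1}$, equation~\eqref{linear} becomes
\begin{equation}\label{homological}
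 L\tilde\xi+T\tilde\xi+\cM_\lambda c=\Delta,
\end{equation}
where $\Delta=-e-J[\bar\xi,Y-X_\lambda]-J(H-\partial_\lambda X_\lambda)\Lambda'$. All the norms of $c$ coincide, as $c$ is independent of~$x$. Hence \eqref{bracket} and~\eqref{subst} give
\begin{equation}\label{one}
 \|\Delta\|_r\le C\theta\,(1+\|c\|_0).
\end{equation}

\emph{The oscillating part.} Let $K$ annihilate the mean and act as $L_k^{-1}$ on the modes $0<|k|\le j$. No other modes occur. This operator preserves weights, and $\|K\zeta\|_q\le C\|\zeta\|_{q+\sigma}$ by~\eqref{divisor}. Applying it to~\eqref{homological} gives $\tilde\xi+KT\tilde\xi=K\Delta$. At most five weights occur in~$\g$, so $(KT)^5=0$. Thus
\begin{equation}\label{two}
 \tilde\xi=\sum_{i=0}^4(-KT)^iK\Delta,\qquad \|\tilde\xi\|_1\le C\|\Delta\|_r .
\end{equation}

\emph{The mean.} Averaging~\eqref{homological} and using~\eqref{two}, we get $\|\cM_\lambda c\|_0\le C\|\Delta\|_r$. The mean of $(\psi',\Lambda')$ has coefficients in~$\cC$. As $\psi'=\xi+D\psi\,\xi$, it differs from $c$ by at most $C\theta\|\xi\|_0$. Applying~\eqref{meaninv} to that mean yields
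\begin{equation}\label{three}
 \|c\|_0\le C\|\Delta\|_r+C\theta\|\xi\|_0 .
\end{equation}

By \eqref{one}--\eqref{three}, the finite number $A=\|c\|_0+\|\tilde\xi\|_1$ satisfies $A\le C\theta(1+A)$. If $C\theta_*\le\frac12$, then $A\le2C\theta$. Finally $\rho^j|\Psi_j|\le C\|(D\phi\,\xi,\Lambda')\|_0\le CA$, which proves the lemma.
\end{proof}

\subsection{Convergence and smoothness}

Lemma~\ref{half} asks only for control of the indices $i\le j/2$. We can therefore apply it with a radius slightly larger than the one needed at index~$j$. For $\lambda\in B_j$ put
\[
 \theta_j=\eps+\sum_{i=1}^j(1+i)^{r+2}\,\E^{a(i+\sqrt i)}|\Psi_i|,\qquad\theta_0=\eps,
\]
and take $\rho=\E^{a(1+\sqrt{2/j})}\le\E^{3a}$. Then $\rho^i\le\E^{a(i+\sqrt i)}$ for $i\le j/2$, so that $\theta\le\theta_{j-1}$, whereas $\rho^j=\E^{a(j+\sqrt{2j})}$. As long as $\theta_{j-1}\le\theta_*$, the lemma gives
\[
 \theta_j\le\Big(1+C_*(1+j)^{r+2}\,\E^{-a(\sqrt2-1)\sqrt j}\Big)\theta_{j-1}.
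\]
The product of these factors over all $j\ge1$ converges to a finite number~$\Pi$. If $\eps\le\theta_*/\Pi$, induction shows that $\theta_j\le\Pi\eps$ for every~$j$. In particular
\begin{equation}\label{decay}
 |\Psi_j(\lambda)|\le\Pi\,\eps\,\E^{-aj}\qquad(\lambda\in B_j).
\end{equation}

Convolve the indicator function of the real $\frac14\delta j^{-\sigma}$-neighbourhood of $\Gamma_\gamma$ with a standard mollifier of that radius. The resulting function $\chi_j$ equals $1$ on~$\Gamma_\gamma$ and is supported within distance $\frac12\delta j^{-\sigma}$ of it. Its derivatives of order $q$ are bounded by $C_qj^{\sigma q}$. By~\eqref{nbhd}, the product $\chi_j\Psi_j$ extends by zero to a smooth function of $\lambda\in\R^s$. We define
\begin{equation}\label{Phi}
 \Phi=\id+\sum_{j\ge1}\chi_j(\lambda)\,\Psi_j(x,w,\lambda).
\end{equation}

By \eqref{nbhd}, \eqref{decay} and Cauchy's inequalities, the $j$th term has $C^q$-norm at most $C_q\eps j^{\sigma q}\E^{-aj}$. Here each $x$-derivative costs only a factor $j\le j^\sigma$. So $\Phi$ is smooth and $\|\Phi-\id\|_{C^q}\le C_q\eps$. For small $\eps_0$, the lift of $\Phi$ to the convex set $\R^n\times\{|w|<a\}\times\Gamma$ differs from the identity by a contraction that is periodic in~$x$. Hence $\Phi$ is a diffeomorphism onto its image. This proves~(ii).

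Since $\Psi_j$ has degree at most~$j$, the series~\eqref{Phi} converges uniformly for $|\operatorname{Im}x|\le a/3$. Its terms are real for real $x$ and lie in $\g^+\times\R^s$. This gives the stated form of $\Phi$ and proves~(i).

Finally let $\lambda\in\Gamma_\gamma$, so that every $\chi_j(\lambda)=1$. By~\eqref{decay}, the series $\Psi=\sum t^j\Psi_j$ converges and is $O(\eps)$ for $|t|<\E^{a/3}$, $|\operatorname{Im}x|<a/3$ and $|w|<a$. The same holds for its first derivatives in $(x,w)$. For small $\eps_0$, the expression $\cF(\Psi)$ is therefore a holomorphic function on this domain. Its Taylor series in $t$ vanishes by Lemma~\ref{formal}. Setting $t=1$ gives~\eqref{goal}, which is (iii) or (iv) according to the choice of~$\g$. This completes the proof of Theorem~\ref{main}.\qed

\appendix

\section{Substitution of series}

We verify~\eqref{subst}, writing $\|\cdot\|$ for $\|\cdot\|_{r+1}$. Fix $\lambda\in B$ and expand in $v=(w,\lambda'-\lambda)$:
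\[
 Z^t_{\lambda'}=\sum_\nu X_\nu v^\nu+\sum_{k,\nu}Z_{k\nu}\,t^{|k|+1}\E^{\I\langle k,x\rangle}v^\nu .
\]
Cauchy's inequalities on $\cD$ give $|X_\nu|\le C(4a)^{-|\nu|}$ and $|Z_{k\nu}|\le\eps\,\E^{-5a|k|}(4a)^{-|\nu|}$. In particular $\|X_\lambda\|\le C$.

To form $Z^t_{\lambda+\Lambda}\circ\phi$ we replace $x$ by $x+\psi^x$ and $v$ by $v_1=(w+\psi^w,\Lambda)$, where $\psi=(\psi^x,\psi^w)$. Put $v_0=(w,0)$, and take $\theta_*$ so small that $\|(\psi,\Lambda)\|\le a$. Every component of $v_0$ and $v_1$ then has norm at most~$2a$. Submultiplicativity and $\rho\le\E^{3a}$ give
\begin{gather*}
 \|v_1^\nu\|\le(2a)^{|\nu|},\qquad
 \|v_1^\nu-v_0^\nu\|\le C\theta\,|\nu|\,(2a)^{|\nu|},\\
 \|t^{|k|+1}\E^{\I\langle k,x+\psi^x\rangle}\|\le\E^{3a}(1+|k|)^{r+1}\E^{4a|k|}.
\end{gather*}
Summing, we obtain
\[
 \|Z^t_{\lambda+\Lambda}\circ\phi-X_\lambda\|
 \le C\theta\sum_\nu|\nu|\,2^{-|\nu|}
 +C\eps\sum_{k,\nu}(1+|k|)^{r+1}\E^{-a|k|}2^{-|\nu|}\le C\theta .
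\]
The coefficients of $\partial_\lambda Z^t$ obey the same bounds with an extra factor $C(1+|\nu|)$. Hence also $\|\partial_\lambda X_\lambda\|\le C$ and $\|(\partial_\lambda Z^t)_{\lambda+\Lambda}\circ\phi-\partial_\lambda X_\lambda\|\le C\theta$. Lastly $\|D\psi\|\le C\|\psi\|_{r+2}\le C\theta$, so the Neumann series gives $\|(D\phi)^{-1}-\id\|\le C\theta$ for small~$\theta_*$. Multiplication by $(D\phi)^{-1}$ yields~\eqref{subst}.

\end{document}
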